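\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\allowdisplaybreaks

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{defin}{Definition}

\newcommand{\May}{\mathrm{May}}
\newcommand{\Must}{\mathrm{Must}}

\begin{document}

\title{\textsc{Unraveling Unawareness in Rationalizable Screening}}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
A principal (she) buys from an agent (he) but conceives of only an interval of his marginal cost types. Before she designs a menu, he can tell her that further types exist. Francetich and Schipper (2025) derive partial predictions for this game when all missing types lie on one side of the interval. We determine the rationalizable strategies exactly, for any number of types and, on a sufficiently wide contract grid, for any interval.

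Suppose that the principal serves every type she deems possible. If she misses only high-cost types, then \textit{all} types disclose everything, including those she knew from the start. The breakdown suggested for more than three types does not occur. If she misses types on both sides, the original solution concept is empty. Once its wariness condition is lifted at two-sided messages, every type in or above the initial interval discloses all high-cost types and no low-cost type. A type below the interval can rationalize exactly the messages that omit him, so low-cost types are sometimes disclosed, contrary to what has been claimed. We also solve the game when types may be shut down. Neither log-concavity nor wariness is needed for these characterizations.
\end{abstract}

\newpage

\section{Introduction}

A buyer who commissions an unfamiliar project may have too narrow an idea of what it could cost. She may overlook complications, shortcuts, or both. Her supplier can point these out before terms are proposed, but the buyer will then ask herself what kind of supplier would want her to know. Which possibilities end up being mentioned?

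Francetich and Schipper (2025), henceforth FS, formalize this question as a screening game with unawareness and propose $\Delta$-O prudent rationalizability as its solution concept. Their Theorem 1 states that, when only high-cost types are missing from the principal's view, the missing types disclose fully. They obtain full disclosure by the initially known types only when there are three types in all, and they argue by example that it may fail with more. Their Theorem 2 states that nobody discloses anything when only low-cost types are missing. They do not treat a principal who misses types of both kinds.

In this paper, we solve the game in all three cases. We first let the principal serve every type to which she assigns positive probability. The payoff comparisons of FS presume this, and their companion paper makes it an explicit restriction on beliefs (Francetich and Schipper, 2026). Under unawareness of high costs only, full disclosure is then the unique rationalizable message of \textit{every} type, however many types there are (Theorem~\ref{high_theorem}). Under arbitrary unawareness and a wide contract grid, every type who is not below the initial interval discloses all of the high costs and none of the low costs. A type below the interval can rationalize a message if and only if it omits him (Theorem~\ref{general_theorem}). He may, for instance, reveal a type who is more efficient than the principal thought possible but less efficient than himself. Theorem 2 of FS must therefore be corrected when at least two low-cost types are missing.

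We also give the exact solution when the principal may shut types down. A type who is not below the initial interval must then disclose the type just above himself, if there is one, and can rationalize stopping at any point beyond. Thus, whether disclosure of high costs is complete depends on shutdown rather than on the number of types.

There are three difficulties. First, the principal may infer from a disclosure that costs are high and design a menu that efficient types dislike. We show that the type immediately below the support of such a belief still gains from disclosing. A prudent principal must add him to the support, and the argument repeats. Second, FS require a wary principal to give positive probability to each newly disclosed extreme type. With new types at both ends, this contradicts her inference from the message and leaves no rationalizable strategy (Proposition~\ref{empty}). We lift wariness at two-sided messages, which changes nothing in the cases that FS study. Third, we must show that no such contradiction arises later in the procedure. To do so, we identify the possible senders of each message at every level.

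Our model and solution concept are those of FS, who build on Heifetz, Meier, and Schipper (2013, 2021) and on the reverse Bayesianism of Karni and Vier{\o} (2013). The idea of using reverse Bayesianism to compare menus across awareness levels is due to FS, and their three-type analysis contains the first rounds of our induction. A preliminary draft (Francetich and Schipper, 2020) had announced full awareness in the high-cost case under an earlier version of the solution concept. Unraveling goes back to Grossman (1981) and Milgrom (1981); Battigalli (2006) and Heifetz, Meier, and Schipper (2021) derive it from rationalizability. In those papers, messages certify something about the sender, whereas here all types have the same messages. It is known from Battigalli and Siniscalchi (2003) that restrictions on beliefs can conflict with forward induction. We dispense with log-concavity by pricing each unit of output separately, as in Goldman, Leland, and Sibley (1984) and Wilson (1993).

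Agents who control what a principal is aware of also appear in the delegation models of Lei and Zhao (2021) and Auster and Pavoni (2024) and in the moral hazard model of Deng and Li (2026). Gan and Li (2026) study a principal who commits in advance in order to elicit the agent's feasible technologies. Pram (2021) and Ali, Lewis, and Vasserman (2023) study the disclosure of evidence before screening. These papers do not characterize rationalizable disclosure of cost types.

Section~\ref{model} presents the game and the solution concept. Section~\ref{high} treats unawareness of high costs, and Section~\ref{general} treats arbitrary unawareness. Section~\ref{discussion} discusses the role of the assumptions. The appendix derives the optimal menus and compares them across messages.

\section{Model}\label{model}

\subsection{Discrete Screening with Unawareness}

The agent has marginal cost $\theta_j := j - \frac{1}{\gamma}$ for some $j \in \{1, \ldots, m\}$, and we call him type $j$. We write $[l,r]$ for the set of types from $l$ to $r$, which is empty if $r<l$. A contract is a pair $(q,t) \in \{0, \ldots, b\}^2$, where $b < \gamma$. It yields $v(q) - t$ to the principal and $t - \theta_j q$ to type $j$. A menu $M$ is a nonempty set of contracts. The agent picks from $M \cup \{(0,0)\}$, and $U_j(M)$ denotes the highest payoff available to type $j$. Since
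\begin{equation}\label{integer_part}
t - \theta_j q = (t - jq) + \frac{q}{\gamma} \quad \mbox{with} \quad 0 \leq \frac{q}{\gamma} < 1,
\end{equation}
he is never indifferent between distinct contracts. FS call $q/\gamma$ the \textit{round-up rent}.

Let $w_x := v(x) - v(x-1)$ be the value of unit $x \in \{1, \ldots, b\}$, and let $Q(j) := |\{x : w_x > j\}|$ be the quantity bought from an agent known to be of type $j$.

\begin{ass}\label{properties} The primitives satisfy:
\begin{enumerate}
\item $v(0) = 0$, $w_1 > \cdots > w_b > 0$, $w_x - w_{x+1} \leq 1$ for all $x<b$, and no $w_x$ is an integer;
\item $Q(m) \geq 1$ and $b \geq m Q(1)$.
\end{enumerate}
\end{ass}

Part 1 is Assumption 1 of FS. Part 2 spells out two things that their analysis takes for granted: Trade with each type is worthwhile, and optimal transfers fit on the grid. The marginal values descend from above $m$ to below $1$ in steps of at most one, so
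\begin{equation}\label{Qdecreasing}
Q(1) > Q(2) > \cdots > Q(m).
\end{equation}
FS take $b$ to be large without fixing a threshold. We call the grid \textit{wide} if $b \geq m^2 Q(1) + m$. Only Theorem~\ref{general_theorem} uses this condition.

The principal is initially aware of $\Theta_P = [a,h] \subsetneq [1,m]$. The agent sends a message from $\mathcal{T} := \{[l,r] : 1 \leq l \leq a, \ h \leq r \leq m\}$, where $\Theta_P$ itself stands for silence. As in FS, a message need not contain the type of its sender. We call $[l,r]$ a \textit{high message} if $l = a$, a \textit{low message} if $l < a$, and \textit{two-sided} if $l<a$ and $r>h$. Thus, silence counts as a high message, and two-sided messages count as low messages.

After message $\Theta$, the principal regards $\Theta$ as the type space and offers a menu. She perceives the game tree $\Theta$, in which each type $i \in \Theta$ chooses from $\mathcal{T}(\Theta) := \{\Theta' \in \mathcal{T} : \Theta' \subseteq \Theta\}$. Accordingly, we must predict a message for each type in each tree; actual play takes place in tree $[1,m]$. A strategy $s$ of the principal assigns a menu $s(\Theta)$ to each message.

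\subsection{Solution Concept}\label{solution}

We begin with the best replies to a single belief $p$ whose support is an interval $[k,e]$. Let $F(t) := \sum_{j \leq t} p(j)$, and consider the problem of posting a price for unit $x$:
\begin{equation}\label{price}
\max_{t \in \{0\} \cup [k,e]} \ (w_x - t) F(t).
\end{equation}
The belief is \textit{generic} if \eqref{price} has a unique solution $\pi_x$ for every $x$. By Lemma~\ref{menus} in the appendix, a menu is then optimal if and only if each type $j \in [k,e]$ sells the units with $\pi_x \geq j$ and is paid the sum of their prices. The \textit{lean} menu consists of these contracts alone. Other optimal menus add redundant contracts, which no type in the support selects. The lean menu gives each type $i \in [1,m]$ the payoff
\[
V_i(p) := \sum_{x=1}^{b} (\pi_x - \theta_i)^+, \qquad \mbox{where } y^+ := \max\{y,0\}.
\]
Any optimal menu gives him at least $V_i(p)$, and exactly $V_i(p)$ if $i \geq k$. Because $b < \gamma$ and $\pi_1 \geq k$, every optimal menu $M$ satisfies
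\begin{equation}\label{bounds}
U_i(M) < 1 \ \mbox{ if } i \geq e, \qquad \qquad U_i(M) > 1 \ \mbox{ if } i < k.
\end{equation}

A \textit{belief system} assigns to each message $\Theta$ a belief $p_\Theta \in \Delta(\Theta)$, with support $S_\Theta$. It is generic if each $p_\Theta$ is. We always impose the following restrictions from FS:
\begin{itemize}
\item[(C)] \textit{Connected supports}: Each $S_\Theta$ is an interval.
\item[(RB)] \textit{Reverse Bayesianism}: $p_\Theta$ and $p_{\Theta'}$ are proportional on $S_\Theta \cap S_{\Theta'}$.
\item[(MS)] \textit{Monotone supports}: $\min S_{[l,r]}$ and $\max S_{[l,r]}$ are nondecreasing in $l$ and in $r$.
\end{itemize}
Each of the next three restrictions may or may not be imposed:
\begin{itemize}
\item[(LC)] \textit{Log-concavity}: $p_\Theta(j)^2 \geq p_\Theta(j-1) \, p_\Theta(j+1)$ for all $\Theta$ and $j$.
\item[(W)] \textit{One-sided wariness}: $l \in S_{[l,h]}$ for $l<a$, and $r \in S_{[a,r]}$ for $r>h$.
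\item[(S)] \textit{Service}: For each $p_\Theta$, the unique solution of \eqref{price} for $x=1$ is $\max S_\Theta$.
\end{itemize}
Condition (S) says that every type in the support sells at least one unit. Belief systems that satisfy the restrictions in force are called \textit{permitted}. Unless stated otherwise, \textit{our results hold with or without (LC) and with or without (W)}.

We state the procedure of FS in terms of messages and beliefs over types. Nothing is lost in doing so. Their first level makes the agent choose optimally from each menu and eliminates nothing else. His beliefs may vary with his type and the tree, so his surviving strategies are described by a product of sets of messages. If some type may still send $\Theta$ in tree $\Theta$, the principal at $\Theta$ must believe in such types and in optimal choice from her menu; only her belief over types then matters. If no type may, she is free to expect every menu to be rejected, and nothing further is eliminated at $\Theta$. Finally, the two players' sets shrink at alternate levels. We therefore group levels into stages: Stage $n$ consists of level $2n$ for the principal and level $2n+1$ for the agent.

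\begin{defin}[$\Delta$-O Prudent Rationalizability]\label{procedure} Let $P^0$ be the set of all strategies of the principal, and let $A^0(i,\Theta) := \mathcal{T}(\Theta)$ for $i \in \Theta \in \mathcal{T}$. Given the sets $A^n(i,\Theta)$, put
\[
\May^n(\Theta) := \{i \in \Theta : \Theta \in A^n(i,\Theta)\}, \qquad \Must^n(\Theta) := \{i \in \Theta : A^n(i,\Theta) = \{\Theta\}\}.
\]
For $n \geq 1$, call $\Theta$ \emph{expected} at stage $n$ if $\May^{n-1}(\Theta) \neq \emptyset$, and define:
\begin{itemize}
\item $B^n$ is the set of permitted systems with $\Must^{n-1}(\Theta) \subseteq S_\Theta$ for all $\Theta$ and $S_\Theta \subseteq \May^{n-1}(\Theta)$ for all expected $\Theta$.
\item $P^n$ is the set of $s \in P^{n-1}$ that are optimal at all expected messages for all systems in some nonempty $O \subseteq B^n$. The systems in $O$ must share their supports, and $O$ must be open among the systems in $B^n$ with these supports.
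\item $A^n(i,\Theta)$ is the set of messages in $A^{n-1}(i,\Theta)$ that maximize the expectation of $U_i(s(\cdot))$ over $\mathcal{T}(\Theta)$ for some belief about $s$ with support $P^n$.
\end{itemize}
The rationalizable strategies and messages are $P^\infty := \bigcap_n P^n$ and $A^\infty(i,\Theta) := \bigcap_n A^n(i,\Theta)$.
\end{defin}

If $a=1$ or $h=m$, the concept of FS is the case with (LC) and (W), to which (S) adds their presumption of positive quantities.\footnote{On three points, we read their definition as their text and proofs do. Log-concavity includes the absence of holes in the support. The open set $O$ perturbs the probabilities of types while fixing supports. The types that the principal cannot exclude are computed from the preceding level, although their displayed formula carries the current index.} By Lemma~\ref{robust} in the appendix, the set $O$ can be replaced by a single generic system in $B^n$. We do so from now on.

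Since the agent's beliefs have full support, he obeys two rules in each tree:
\begin{itemize}
\item[(E)] A message is eliminated at stage $n$ if another one does at least as well against every $s \in P^n$ and strictly better against some.
\item[(K)] A message that has survived so far is kept at stage $n$ if it is the unique best message against some $s \in P^n$.
\end{itemize}

Two families of beliefs will be useful. The \textit{rising} belief on $[k,e]$ has weights proportional to $\lambda^j$, and the \textit{falling} belief has weights proportional to $\lambda^{-j}$. As $\lambda \to \infty$, we have $F(t-1)/F(t) \to 0$ on the support in the first case and $F(k) \to 1$ in the second. We can thus fix $\lambda$ so large that, for every interval, both beliefs are generic and each unit $x \leq Q(k)$ is priced at $\min\{e, \lfloor w_x \rfloor\}$ and at $k$, respectively. Type $i$'s payoff from the lean menu is then
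\begin{equation}\label{G}
G_i(k,e) := \sum_{x=1}^{Q(k)} \big(\min\{e, \lfloor w_x \rfloor\} - \theta_i\big)^+
\end{equation}
under the rising belief and $G_i(k,k) = Q(k)(k - \theta_i)^+$ under the falling one. A system of rising beliefs automatically satisfies (C), (RB), (LC), and (S).

A \textit{benchmark system} is a permitted generic system with $S_{[a,r]} = [a,r]$ at every high message and $S_{[l,r]} = \{l\}$ at every low message. These supports satisfy (MS) and (W). A \textit{benchmark strategy} is optimal at all messages for some benchmark system. We denote by $s^*$ the benchmark strategy with rising beliefs and lean menus.

\section{Unawareness of High Cost Types Only}\label{high}

\subsection{Five Marginal Cost Types}

Consider Example 1 of FS, on a grid large enough for the transfers. There, $m=5$ and $\Theta_P = [1,4]$. Silence leads to the quantities $(98, 95, 93, 90)$. After disclosure, the principal believes only in types 4 and 5 and offers them the quantities $92$ and $1$. Leaving out round-up rents, the lean menus yield:
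\[
\begin{array}{l|ccccc}
\mbox{Type} & 1 & 2 & 3 & 4 & 5 \\ \hline
\mbox{Silence} & 278 & 183 & 90 & 0 & 0 \\
\mbox{Disclosure} & 277 & 185 & 93 & 1 & 0
\end{array}
\]
Type 1 prefers silence, as FS observe. However, type 3 prefers disclosure, although the principal has ruled him out. Under (S), this is true for any belief that includes types 4 and 5. Reverse Bayesianism ensures that disclosure does not lower the quantity of type 4, and the positive quantity of type 5 adds a rent that outweighs any loss of round-up rent.

The procedure therefore continues. Types 4 and 5 discard silence at stage 1, and type 3 does so at stage 2. At stage 3, the belief in the example is no longer available, and type 2 discards silence. Type 1 follows at stage 4.

\subsection{Any Finite Number of Marginal Cost Types}

\begin{theo}\label{high_theorem} Let $\Theta_P = [1,h]$, and consider any tree $[1,R]$ and any type $i \in [1,R]$.
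\begin{itemize}
\item[(i)] (Full disclosure) Under (S), $A^\infty(i,[1,R]) = \{[1,R]\}$. If (W) is imposed, all other messages are eliminated by stage $\max\{1, R-i\}$.
\item[(ii)] Under (S), $P^\infty$ is the set of benchmark strategies. In particular, the principal's menus are optimal for the conditionals of a single full-support belief on $[1,m]$. If (LC) is imposed, a type's quantity is the same after all messages that contain him.
\item[(iii)] Without (S), $A^\infty(i,[1,R]) = \{[1,r] \in \mathcal{T}([1,R]) : r \geq \min\{i+1, R\}\}$.
\end{itemize}
\end{theo}

The proof rests on two lemmas. We state them for an arbitrary $\Theta_P = [a,h]$, as we need them again in Section~\ref{general}. They involve the following condition, which is vacuous if $a=1$:
\begin{itemize}
\item[$(*_n)$] For every low message $[l,r]$, $\Must^n([l,r])$ is empty, and $\May^n([l,r])$ is empty or contains $l$.
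\end{itemize}

\begin{lem}\label{survival} Suppose that $(*_j)$ holds for all $j<n$. Then every benchmark strategy is in $P^n$, and $[a,R] \in A^n(i,[L,R])$ for every tree $[L,R]$ and every $i \in [a,R]$. In particular, $\May^n([a,r]) = [a,r]$ for all $r$.
\end{lem}

\noindent \textsc{Proof. } Against $s^*$, type $i \in [a,R]$ earns $G_i(l,l) = 0$ from a low message $[l,r]$ and $G_i(a,r)$ from $[a,r]$. Each term of \eqref{G} is nondecreasing in the upper end of the support. The first term of $G_i(a,r)$ is $(r - \theta_i)^+$, because $w_1 > m$. Hence, $[a,R]$ is his unique best message against $s^*$.

We now use induction on $n$; the case $n=0$ is trivial. By $(*_{n-1})$ and $\May^{n-1}([a,r]) = [a,r]$, every benchmark system is in $B^n$. So the benchmark strategies remain in $P^n$, and (K) keeps $[a,R]$. \hfill $\Box$

\begin{lem}\label{unravel} Suppose that $(*_n)$ holds for all $n$. Consider a tree $[L,R]$ and a type $i \in [a,R]$.
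\begin{itemize}
\item[(i)] Every message $[l,r] \neq [a,R]$ with $r \leq i$ is eliminated at stage 1.
\item[(ii)] Under (S), the only rationalizable high message is $[a,R]$. If (W) is imposed, the other high messages are eliminated by stage $\max\{1,R-i\}$.
\item[(iii)] Without (S), a high message $[a,r] \in \mathcal{T}([L,R])$ is rationalizable if and only if $r \geq \min\{i+1,R\}$.
\end{itemize}
\end{lem}

\noindent \textsc{Proof. } By Lemma~\ref{survival}, $s^*$ and $[a,R]$ survive all stages, and high messages are always expected.

\medskip

\noindent {\bf Part (i):} All messages are expected at stage 1. By (MS), neither end of $S_{[l,r]}$ exceeds the corresponding end of $S_{[a,R]}$. Moreover, $\max S_{[l,r]} \leq i$. By Lemma~\ref{compare} (ii) in the appendix, $[a,R]$ does at least as well as $[l,r]$ against every strategy in $P^1$. It does strictly better against $s^*$, so (E) applies.

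\medskip

\noindent {\bf Part (ii):} Let $\delta := 0$ if (W) is imposed and $\delta := 1$ otherwise. We show by induction on $d \geq 1$ that every system in $B^{d+\delta}$ satisfies
\begin{equation}\label{top}
[\max\{a, r-d+1\}, r] \subseteq S_{[a,r]} \quad \mbox{for all } r \in [h,m].
\end{equation}
For $r=h$, this always holds, as $\Must^n([a,h]) = [a,h]$ for all $n$. For $d=1$ and $r>h$, it is (W) if $\delta=0$. If $\delta=1$, it follows from part (i), which gives $r \in \Must^1([a,r])$.

Assume \eqref{top} for $d$. Take any tree $[L,R]$, any type $i \geq \max\{a, R-d\}$ in it, and any $r \in [h,R-1]$. For every generic system in $B^{d+\delta}$,
\[
\min S_{[a,r]} \leq i \qquad \mbox{and} \qquad \min S_{[a,R]} \leq i+1.
\]
By (S), the first unit is priced at $R>r$ after message $[a,R]$. Lemma~\ref{compare} (iii) shows that type $i$ strictly prefers $[a,R]$ to $[a,r]$ against every strategy in $P^{d+\delta}$. So he discards $[a,r]$ by stage $d+\delta$. Taking $L=a$ gives $i \in \Must^{d+\delta}([a,R])$, which yields \eqref{top} for $d+1$. The claim follows by setting $d = \max\{1,R-i\}$.

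\medskip

\noindent {\bf Part (iii):} Necessity follows from part (i), and Lemma~\ref{survival} covers $r=R$. It remains to show, by induction on $n$, that each high message $[a,r]$ survives stage $n$ for all types $i \in [a,r-1]$ in all trees in which it is available. This is trivial for $n=0$.

Fix $r$ and define a system as follows. At a low message $[l,r']$, the support is $\{l\}$. At $[a,r']$, the belief is rising on $[a,r']$ if $r' \leq r$ and falling on $[r,r']$ if $r' > r$. A rising and a falling support share at most one type, so (RB) holds. So do (C), (MS), (LC), and (W), and the system is generic.

Let $r'>r$. By the induction hypothesis, the types in $[a,r'-2]$ retain the message $[a,r'-1]$ before stage $n$. Hence, $\Must^{j}([a,r']) \subseteq \{r'-1,r'\} \subseteq [r,r']$ for all $j<n$. Together with $(*_j)$ and Lemma~\ref{survival}, this places the system in $B^1, \ldots, B^n$. Its lean menus therefore form a strategy in $P^n$.

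Against this strategy, type $i \in [a,r-1]$ earns $G_i(a,r)$ from $[a,r]$. He earns zero from low messages, $G_i(a,r') < G_i(a,r)$ from $[a,r']$ with $r'<r$, and $G_i(r,r)$ from $[a,r']$ with $r'>r$. By \eqref{Qdecreasing},
\begin{equation}\label{stall}
G_i(a,r) - G_i(r,r) = \sum_{x = Q(r)+1}^{Q(i)} \big(\lfloor w_x \rfloor - \theta_i\big) > 0.
\end{equation}
Thus, (K) keeps $[a,r]$. \hfill $\Box$

\bigskip

\noindent \textsc{Proof of Theorem~\ref{high_theorem}. } There are no low messages, so Lemma~\ref{unravel} gives (i) and (iii). For (ii), Lemma~\ref{survival} shows that the benchmark strategies are in $P^\infty$. Conversely, by (i), we have $\Must^n(\Theta) = \Theta$ for all $\Theta$ and all large $n$. Every generic system in $B^{n+1}$ is then a benchmark system. By (RB), its beliefs are the conditionals of $p_{[1,m]}$. Conditioning on $[1,r]$ leaves the virtual cost $j + F(j-1)/p(j)$ of each type $j \leq r$ unchanged. Under (LC), this number determines his quantity by Lemma~\ref{menus} (iv). \hfill $\Box$

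\bigskip

Part (i) extends Theorem 1 (iii) of FS from the new types to all types. With (W), disclosure is complete by level $2m-1$ in their count, which agrees with the five levels they need for $m=3$. Part (ii) removes the possibility, left open in their Theorem 1 (ii), that disclosure changes the quantities of known types.

Part (iii) shows that (S) cannot be dropped from our result or from theirs. Without it, only the two highest types of a tree other than $\Theta_P$ are sure to disclose fully. The conclusion that all new types do so then holds if and only if $m \leq h+2$.

\section{Unawareness of High and Low Cost Types}\label{general}

\subsection{Four Marginal Cost Types}\label{four}

Before combining the two kinds of unawareness, we revisit unawareness of low costs. Let $m=4$ and $\Theta_P = [3,4]$, and impose (W). Let the marginal values be
\[
4.5, \ 3.5, \ 2.9, \ 2.8, \ \ldots, \ 2.1, \ 1.5, \ 0.9,
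\]
followed by smaller positive numbers, so that $(Q(1), \ldots, Q(4)) = (12, 11, 2, 1)$.

A principal who hears $[2,4]$ reasons within the tree $[2,4]$. After stage 1, only type 2 may send this message there, so she offers the contract $(11,22)$. This leaves type 2 with nothing but his round-up rent, and he discards the message at stage 2. The message is then unexpected, and her response to it is not revised. So far, we agree with FS.

Now consider type 1, of whom this principal is still unaware. By sending $[2,4]$, he secures $11 + \frac{11}{\gamma}$. By remaining silent, he obtains at most $(4 - \theta_1) + (3 - \theta_1) = 5 + \frac{2}{\gamma}$ from any lean menu. By revealing himself, he obtains $\frac{12}{\gamma}$. So disclosing type 2 is rationalizable for type 1, contrary to Theorem 2 (ii) of FS. The last step of their proof compares silence with the message whose lowest type is the sender, and misses the messages in between.

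\subsection{Wariness at Both Ends}

FS state wariness for all messages: $l \in S_{[l,r]}$ whenever $l<a$, and $r \in S_{[l,r]}$ whenever $r>h$. They note that it could conflict with updating in other settings. It does so as soon as unawareness is two-sided.

\begin{prop}\label{empty} Let $a>1$ and $h<m$, and impose wariness at all messages. If (S) is imposed, assume also that $Q(m) \geq 2$. Then $P^2 = \emptyset$.
\end{prop}

\noindent \textsc{Proof. } The rising system with full supports is in $B^1$. Against its lean menus, type 1 earns $G_1(l,r)$ from $[l,r]$. By \eqref{Qdecreasing} and \eqref{G}, the unique best message is $[1,m]$. So $1 \in \May^1([1,m])$.

By Lemma~\ref{compare} (ii), type $m$ does at least as well with $[a,m]$ as with $[1,m]$ against every strategy in $P^1$. To obtain a strict inequality, let $S_{[a,m]} = \{m\}$, let all other supports be full, and use weights proportional to $\rho^j$ with $\rho>0$. The largest virtual cost in this system is $m + \rho^{-1} + \cdots + \rho^{-(m-1)}$, that of type $m$ after $[1,m]$. Choose $\rho$ so that this number lies in $(w_2,w_1)$ if $Q(m) \geq 2$, and above $w_1$ otherwise. As in the proof of Lemma~\ref{robust}, all but finitely many $\rho$ make the system generic. By Lemma~\ref{menus} (iv), the system is permitted, and type $m$ sells fewer than $Q(m)$ units after $[1,m]$. He sells $Q(m)$ units after $[a,m]$, and in both cases he earns just the round-up rent. So $m \notin \May^1([1,m])$ by (E).

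At stage 2, the message $[1,m]$ is expected, so its support must exclude $m$. Wariness requires the opposite. Hence, $B^2$ and $P^2$ are empty. \hfill $\Box$

\bigskip

This is why (W) places no requirement on two-sided messages.

\subsection{Any Finite Number of Marginal Cost Types}

\begin{theo}\label{general_theorem} Let $\Theta_P = [a,h]$ be arbitrary and let the grid be wide. Consider any tree $[L,R]$ and any type $i \in [L,R]$.
\begin{itemize}
\item[(i)] If $i \geq a$, then $A^\infty(i,[L,R]) = \{[a,R]\}$ under (S). Without (S),
\[
A^\infty(i,[L,R]) = \{[a,r] \in \mathcal{T}([L,R]) : r \geq \min\{i+1,R\}\}.
\]
\item[(ii)] If $i < a$, then $A^\infty(i,[L,R]) = \{\Theta \in \mathcal{T}([L,R]) : i \notin \Theta\}$, with or without (S).
\item[(iii)] Under (S), $P^\infty$ is the set of benchmark strategies. Without (S), it is the set of strategies that are optimal at all messages for some permitted generic system with $S_{[l,r]} = \{l\}$ for $l<a$, $S_{[a,h]} = [a,h]$, and $\{r-1,r\} \subseteq S_{[a,r]}$ for $r>h$.
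\end{itemize}
In particular, all of these sets are nonempty.
\end{theo}

\noindent \textsc{Proof. } The wide grid lets us exploit redundant contracts. Put $\bar{q} := mQ(1) + 1$. For $k \in [2,m]$, the contract $c_k := (\bar{q}, k\bar{q} - 1)$ lies on the grid. It gives each type $j \geq k$ at most $-1 + \bar{q}/\gamma < 0$. Hence, it can be added to any menu that is optimal for a support starting at $k$, and the menu remains optimal. On the other hand, it gives each type $j<k$ more than $mQ(1)$, which exceeds his payoff from every lean menu.

Call a low message $[l,r]$ \textit{wary} if (W) is imposed and $r=h$, and \textit{free} otherwise. For $r \in [h,m]$, define
\begin{align*}
\kappa_n(r) & := \min \Big( \{r\} \cup \bigcup_{r' \geq r} \Must^n([a,r']) \Big), \\
z_0(r) & := r, \qquad z_n(r) := \min\{z_{n-1}(r), \kappa_{n-1}(r)\} - 1.
\end{align*}
Both $\kappa_n(r)$ and $z_n(r)$ are nondecreasing in $r$. Also, $\kappa_n(r) \geq a$, and $z_n(r)$ is strictly decreasing in $n$. By (MS), every system in $B^n$ satisfies
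\begin{equation}\label{kappa}
\min S_{[a,r]} \leq \kappa_{n-1}(r).
\end{equation}

We prove the following three claims jointly, by induction on $n$:
\begin{itemize}
\item[(a)] In every tree, each type $i<a$ retains at stage $n$ all available messages $[l,r]$ with $l>i$.
\item[(b)] For a wary message, $\May^n([l,h])$ equals $[l,h]$ if $n=0$, equals $\{l\}$ if $n=1$, and is empty if $n \geq 2$.
\item[(c)] For a free message, $\May^n([l,r]) = [l, z_n(r)]$.
\end{itemize}
They hold for $n=0$. Suppose that they hold at all stages $j<n$. Then $(*_j)$ follows successively for $j = 0, \ldots, n-1$. Indeed, by (a) and Lemma~\ref{survival}, every type retains $[a,r]$ in tree $[l,r]$, so that $\Must^j([l,r]) = \emptyset$ for $l<a$; and (b) and (c) give the condition on $\May^j([l,r])$. By Lemma~\ref{survival}, all benchmark strategies are in $P^n$, and all high messages are expected at stage $n$.

\medskip

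\noindent {\bf Claim (a):} Add $c_l$ to the menu $s^*([l,r])$ and leave the other menus of $s^*$ unchanged. The result is a benchmark strategy against which $[l,r]$ is the unique best message of each type $i<l$. Apply (K).

\medskip

\noindent {\bf Claim (b):} Let $n=1$. The rising system with full supports is in $B^1$. By \eqref{Qdecreasing}, $G_l(l,h) > G_l(l',h)$ for $l' \in [l+1,a]$, so (K) gives $l \in \May^1([l,h])$. Next, take $i \in [l+1,h]$ and put $l' := \min\{i,a\}$. The support at $[l',h]$ starts at $l' \leq i$. This follows from (W) if $l'<a$, and from $\Must^0([a,h]) = [a,h]$ if $l'=a$. By Lemma~\ref{compare} (ii), type $i$ always does at least as well with $[l',h]$ as with $[l,h]$. Against $s^*$, the former yields a positive payoff and the latter yields zero. So $i \notin \May^1([l,h])$ by (E).

For $n=2$, the support at $[l,h]$ must be $\{l\}$. By \eqref{bounds}, type $l$ earns less than $1$ from $[l,h]$ and more than $1$ from $[a,h]$. So $\May^2([l,h])$ is empty, as are all later sets.

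\medskip

\noindent {\bf Claim (c), types above $z_n(r)$:} Let $i \in \May^{n-1}([l,r])$ with $i \geq \min\{z_{n-1}(r), \kappa_{n-1}(r)\}$. Then $[l,r]$ is expected at stage $n$, and every system in $B^n$ has $\max S_{[l,r]} \leq z_{n-1}(r)$. With \eqref{kappa}, this gives
\[
i \geq \min\{\max S_{[l,r]}, \ \min S_{[a,r]}\}.
\]
By (MS) and Lemma~\ref{compare} (ii), type $i$ does at least as well with $[a,r]$ as with $[l,r]$ against every strategy in $P^n$. Against $s^*$, he does strictly better. For $i \geq a$, we saw this in the proof of Lemma~\ref{survival}; for $l \leq i<a$, it follows from \eqref{bounds}. So $i \notin \May^n([l,r])$ by (E).

\medskip

\noindent {\bf Claim (c), types up to $z_n(r)$:} Let $i \in [l,z_n(r)]$ and $k := i+1$, so that $k \leq z_{n-1}(r)$ and $k \leq \kappa_{n-1}(r) \leq r$. Consider the rising system that has the benchmark supports at all messages $[l',r']$ with $r'<r$, and the supports
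\[
S_{[l',r']} := \begin{cases} \{\max\{l',k\}\} & \mbox{if } l'<a, \\ [\max\{a,k\}, r'] & \mbox{if } l'=a \end{cases}
\]
at all messages with $r' \geq r$. Both ends of the supports are nondecreasing in $l'$ and $r'$, so (MS) holds. If (W) is imposed, then $r>h$ because $[l,r]$ is free; wary messages keep their benchmark supports, and (W) holds as well. So the system is permitted.

We check that it belongs to $B^j$ for each $j \in \{1, \ldots, n\}$. Only messages with $r' \geq r$ need attention. A low message $[l',r']$ of this kind is free, and $z_{j-1}(r') \geq z_{n-1}(r) \geq k$. Hence, $\May^{j-1}([l',r']) = [l', z_{j-1}(r')]$ is empty or contains $\max\{l',k\}$, while $\Must^{j-1}([l',r'])$ is empty. For a high message, $\May^{j-1}([a,r']) = [a,r']$ and
\[
\Must^{j-1}([a,r']) \subseteq \Must^{n-1}([a,r']) \subseteq [\kappa_{n-1}(r), r'] \subseteq S_{[a,r']}.
\]
The first inclusion holds because the agent's sets shrink and always retain $[a,r']$.

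Now take the lean menus of this system, and add $c_k$ at message $[l,r]$, whose support is $\{k\}$. This strategy is in $P^n$, and $[l,r]$ is type $i$'s unique best message against it. Since $i \in \May^{n-1}([l,r])$, rule (K) gives $i \in \May^n([l,r])$. This completes the induction, and $(*_n)$ holds for all $n$.

\medskip

\noindent {\bf The agent's messages:} By (b) and (c), $\May^n(\Theta)$ is eventually empty for every low message $\Theta$. If a type $i \in \Theta$ retains $\Theta$ in a larger tree, then he retains it in tree $\Theta$, where he can hold the same beliefs and has fewer alternatives. So no type can rationalize, in any tree, a low message that contains him. Together with (a), this proves (ii). A type $i \geq a$ who is not contained in a low message lies above it and discards it by Lemma~\ref{unravel} (i). Such a type is thus left with high messages only, and Lemma~\ref{unravel} (ii) and (iii) prove (i).

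\medskip

\noindent {\bf The principal's strategies:} For every low message $[l,r]$, there is a stage $n$ with $\May^n([l,r]) = \{l\}$. For wary messages, this is (b). For free ones, note that $z_0(r) > l$, and that $z_{n-1}(r) > l$ implies $z_n(r) \geq l$ because $\kappa_{n-1}(r) \geq a > l$. So the decreasing sequence $z_n(r)$ takes the value $l$. It follows that every $s \in P^\infty$ offers at $[l,r]$ a menu that is optimal for the support $\{l\}$.

By (i), for large $n$, the set $\Must^n([a,r])$ equals $[a,r]$ if (S) is imposed or $r=h$, and equals $\{r-1,r\}$ otherwise. Take a generic system that justifies $s$ at a large stage, and replace its belief at each low message $[l,r]$ by the point mass on $l$. The new system is permitted and generic, it has the supports described in (iii), and $s$ is optimal for it at all messages. Conversely, any system described in (iii) is in every $B^n$, by $(*_{n-1})$, Lemma~\ref{survival}, and the fact that the sets $\Must^n([a,r])$ grow with $n$. Its optimal strategies are therefore in $P^\infty$. \hfill $\Box$

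\bigskip

By part (i), the existence of unknown low-cost types does not affect what the other types disclose. Part (ii) is the correct form of the claim that low costs are concealed: No type below $\Theta_P$ ever mentions himself or a more efficient type. When $h=m$, this forces all types to be silent if and only if a single type is missing. By part (iii), a principal who is told of new low-cost types acts as if she faced the lowest of them. Whenever this happens in rationalizable play, she is wrong, as the sender is more efficient still.

\section{Discussion}\label{discussion}

\subsection{Which Restrictions Matter}

Neither (LC) nor (W) has any effect on the rationalizable messages. Log-concavity is dispensable because Lemma~\ref{compare} compares the prices of individual units, and this comparison is unaffected by bunching. Wariness toward high costs is dispensable because the principal deduces it after one stage.

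Service, in contrast, is decisive. Without it, the principal may acknowledge new high-cost types, buy nothing from them, and also drop the efficient types from her support. The type just below that support then gains no information rent from disclosure. By \eqref{stall}, with $i=r-1$, he may lose $(Q(r-1) - Q(r))/\gamma$. This loss of round-up rent halts the unraveling, no matter how large $\gamma$ is.

\subsection{Redundant Contracts and the Width of the Grid}

The proof of Theorem~\ref{general_theorem} uses redundant contracts, which FS allow, to show that messages survive. One might worry that they also drive the predictions about which messages are eliminated. Under (S), they do not.

\begin{prop}\label{narrow} Impose (S), but do not require the grid to be wide. If $P^\infty$ and all sets $A^\infty(i,\Theta)$ are nonempty, then in every tree $[L,R]$ each type $i \geq a$ sends $[a,R]$, and each type $i<a$ sends a message that omits him. The same holds if Definition~\ref{procedure} requires the principal's optimal menus to be lean.
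\end{prop}

\noindent \textsc{Proof. } Since $s^* \in P^1$, the proof of Lemma~\ref{unravel} (i) applies. From stage 1 on, type $R$ therefore has $[a,R]$ as his only message in tree $[L,R]$, so high messages are always expected. Besides these facts, the proof of Lemma~\ref{unravel} (ii) uses only strict comparisons and the nonemptiness of the surviving sets. It therefore applies as well.

Take a low message $[l,r]$. We know that $r \notin \May^1([l,r])$. At a stage $n \geq 2$, suppose that $\May^{n-1}([l,r])$ is nonempty, and let $i<r$ be its highest type. By \eqref{bounds}, he earns less than $1$ from $[l,r]$. After $[a,r]$, type $r$ is in the support and is served, so type $i$ earns at least $r - \theta_i > 1$. Hence, he discards $[l,r]$, and $\May^n([l,r])$ is eventually empty. As in the proof of Theorem~\ref{general_theorem}, no type in or above a low message can then rationalize it in any tree. \hfill $\Box$

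\bigskip

We have not determined whether rationalizable strategies always exist under two-sided unawareness when the grid is not wide or menus must be lean. In those variants, the types below $\Theta_P$ may also have fewer messages than in Theorem~\ref{general_theorem} (ii). The incentive for partial disclosure in Section~\ref{four}, however, involves lean menus only.

\appendix

\setcounter{lem}{0}
\renewcommand{\thelem}{\Alph{section}\arabic{lem}}

\section{Optimal Menus and Reverse Bayesian Updates}

The first lemma solves the discrete screening problem without log-concavity. Its last part recovers the first-order conditions of Francetich and Schipper (2026).

\begin{lem}\label{menus} Let $p$ be a generic belief with support $[k,e]$ and prices $\pi_x$.
\begin{itemize}
\item[(i)] The price $\pi_x$ is nonincreasing in $x$. It is zero if $w_x<k$ and satisfies $k \leq \pi_x < w_x$ otherwise.
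\item[(ii)] A menu is optimal if and only if each type $j \in [k,e]$ chooses the quantity $\hat{q}_j := |\{x : \pi_x \geq j\}|$ and the transfer $\hat{t}_j := \sum_{x \leq \hat{q}_j} \pi_x$. The lean menu $\{(\hat{q}_j, \hat{t}_j) : j \in [k,e]\}$ is optimal.
\item[(iii)] Every optimal menu $M$ satisfies $U_i(M) \geq V_i(p)$, with equality if $i \geq k$ or $M$ is lean.
\item[(iv)] If $p$ is log-concave, then $\hat{q}_j = |\{x : w_x > \varphi_j\}|$, where $\varphi_j := j + F(j-1)/p(j)$ is the virtual cost of type $j$.
\end{itemize}
\end{lem}

\noindent \textsc{Proof. } (i) For $x<y$, adding the optimality conditions of $\pi_x$ and $\pi_y$ gives $(w_x - w_y)(F(\pi_x) - F(\pi_y)) \geq 0$. As $F$ is strictly increasing on $\{0\} \cup [k,e]$, we get $\pi_x \geq \pi_y$. If $w_x<k$, all positive prices yield a loss. If $w_x>k$, the price $k$ yields a gain, and so must $\pi_x$.

(ii) Take any menu, and let $(q_j,t_j)$ be the choice of type $j \in [k,e]$. Adding the incentive constraints of adjacent types shows that $q_j$ is nonincreasing in $j$. By \eqref{integer_part}, the choice of type $j$ maximizes the integer $t - jq$ among his options. Denoting the maximum by $u_j$, we have $u_e \geq 0$ and $u_j \geq u_{j+1} + q_{j+1}$ for $j<e$. Let $\tau_x$ be the highest $j \in [k,e]$ with $q_j \geq x$, or zero if there is none. Then
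\[
t_j = jq_j + u_j \geq jq_j + \sum_{j' = j+1}^{e} q_{j'} = \sum_{x \leq q_j} \tau_x.
\]
The principal's expected payoff is therefore at most
\[
\sum_{j=k}^{e} p(j) \sum_{x \leq q_j} (w_x - \tau_x) = \sum_{x=1}^{b} (w_x - \tau_x) F(\tau_x) \leq \sum_{x=1}^{b} (w_x - \pi_x) F(\pi_x).
\]
It equals the right-hand side if and only if $\tau = \pi$ and all bounds on transfers are tight, that is, if and only if $(q_j,t_j) = (\hat{q}_j,\hat{t}_j)$ for all $j$.

The lean menu attains this value. It lies on the grid, since $\hat{t}_j \leq mQ(1) \leq b$. Its contract with quantity $q$ gives type $i$ the payoff $\sum_{x \leq q} (\pi_x - \theta_i)$, whose terms are positive if $\pi_x \geq i$ and negative otherwise. So type $i$ chooses $\hat{q}_i$ if $i \in [k,e]$, chooses $\hat{q}_k$ if $i<k$, and stays out if $i>e$.

(iii) The choices just described yield $V_i(p)$. By (ii), they are available under every optimal menu $M$, and the types in $[k,e]$ make them. Finally, $\hat{t}_e = e\hat{q}_e$ implies $u_e = 0$, so $t \leq eq$ for all $(q,t) \in M$. Thus, $U_i(M) = 0 = V_i(p)$ for $i>e$.

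(iv) For $j \in [k,e]$, we have $(w_x - j)F(j) - (w_x - j + 1)F(j-1) = p(j)(w_x - \varphi_j)$. Under log-concavity, each ratio $p(j-d)/p(j)$ with $d \geq 1$ is nondecreasing in $j$ on $[k,e]$, so $\varphi_j$ is increasing. By genericity, $\pi_x \geq j$ if and only if $w_x > \varphi_j$. \hfill $\Box$

\begin{lem}\label{robust} A strategy $s \in P^{n-1}$ belongs to $P^n$ if and only if it is optimal at all expected messages for some generic system in $B^n$.
\end{lem}

\noindent \textsc{Proof. } Systems that are close to a generic system and share its supports have the same prices. By Lemma~\ref{menus}, they have the same optimal menus. This proves sufficiency.

For necessity, take a system in $O$, multiply each $p_\Theta(j)$ by $\rho^j$, and renormalize. This preserves the supports, (RB), and (LC). For $\rho$ close to $1$, it also preserves (S), which consists of strict inequalities, and the new system remains in $O$. For $t<t'$ in $S_\Theta$, the new cumulative probabilities have the ratio
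\[
\frac{F(t')}{F(t)} = 1 + \frac{\sum_{t < j \leq t'} p_\Theta(j) \rho^{j-t}}{\sum_{j \leq t} p_\Theta(j) \rho^{j-t}},
\]
which is strictly increasing in $\rho$. Since no $w_x$ is an integer, two given positive prices tie in \eqref{price} for at most one $\rho$, and no positive price ties with zero. So the new system is generic for all but finitely many $\rho$. \hfill $\Box$

\bigskip

The last lemma extends the comparison of quantities in Lemma A3 of FS to beliefs that need not be log-concave. Its part (iii) also covers the type just below the higher support, which is the case that drives the unraveling.

\begin{lem}\label{compare} Let $p$ and $p'$ be generic beliefs with supports $[k,e]$ and $[k',e']$, where $k \leq k'$ and $e \leq e'$. Suppose that they are proportional on the intersection of their supports. Let $\pi$ and $\pi'$ be their prices, and let $M$ and $M'$ be any menus optimal for $p$ and $p'$, respectively.
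\begin{itemize}
\item[(i)] If $w_x > k'$, then $\pi'_x \geq \pi_x$.
\item[(ii)] If $i \geq \min\{e,k'\}$, then $U_i(M') \geq U_i(M)$.
\item[(iii)] If $\pi'_1 = e' > e$ and $\max\{k, k'-1\} \leq i \leq e'$, then $U_i(M') > U_i(M)$.
\end{itemize}
\end{lem}

\noindent \textsc{Proof. } (i) We have $\pi'_x \geq k'$, so we may assume that $k' < \pi_x \leq e$. For some $c>0$, the cumulative probabilities satisfy $F'(t) = c\,(F(t) - F(k'-1))$ on $[k',e]$. For $k' \leq t < \pi_x$,
\begin{align*}
& (w_x - \pi_x)F'(\pi_x) - (w_x - t)F'(t) \\
& \qquad = c \, \big( (w_x - \pi_x)F(\pi_x) - (w_x - t)F(t) \big) + c \, (\pi_x - t) F(k'-1) > 0.
\end{align*}
So no such $t$ is optimal under $p'$.

(ii) Let $i \geq k'$. A unit with $w_x<k'$ has $\pi_x \leq k'-1 < \theta_i$ and contributes nothing to $V_i(p)$. By (i), every other unit contributes at least as much to $V_i(p')$ as to $V_i(p)$. The claim follows from Lemma~\ref{menus} (iii). If instead $e \leq i < k'$, it follows from \eqref{bounds}.

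(iii) Since $i \geq k$, we have $U_i(M) = V_i(p)$, while $U_i(M') \geq V_i(p')$. The first unit contributes
\[
(e' - \theta_i) - (\pi_1 - \theta_i)^+ = \min\{e' - \theta_i, \ e' - \pi_1\} > 0
\]
to $V_i(p') - V_i(p)$. If $i \geq k'$, no unit contributes a negative amount, and we are done. If $i = k'-1$, the contribution of the first unit is at least $1$. By (i), only units with $w_x<k'$ can contribute a negative amount. For these, $\pi_x \leq i$, so each contributes at least $-1/\gamma$. Hence, $V_i(p') - V_i(p) \geq 1 - b/\gamma > 0$. \hfill $\Box$

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}

\item Ali, S. N., G. Lewis, and S. Vasserman (2023). Voluntary disclosure and personalized pricing. \textit{Review of Economic Studies} 90.

\item Auster, S. and N. Pavoni (2024). Optimal delegation and information transmission under limited awareness. \textit{Theoretical Economics} 19.

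\item Battigalli, P. (2006). Rationalization in signaling games: Theory and applications. \textit{International Game Theory Review} 8.

\item Battigalli, P. and M. Siniscalchi (2003). Rationalization and incomplete information. \textit{Advances in Theoretical Economics} 3.

\item Deng, X. and N. Li (2026). Strategic disclosure of action space in principal-agent contracts. arXiv:2609.25410.

\item Francetich, A. and B. C. Schipper (2020). Rationalizable screening and disclosure under unawareness. Preliminary draft, July 1, 2020.

\item Francetich, A. and B. C. Schipper (2025). Rationalizable screening and disclosure under unawareness. arXiv:2510.20918, version of October 16, 2025.

\item Francetich, A. and B. C. Schipper (2026). Screening with discrete types and discrete contracts. arXiv:2510.20921, version of October 6, 2026.

\item Gan, T. and Y. Li (2026). Screening for choice sets. arXiv:2601.15580.

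\item Goldman, M. B., H. E. Leland, and D. S. Sibley (1984). Optimal nonuniform prices. \textit{Review of Economic Studies} 51.

\item Grossman, S. J. (1981). The informational role of warranties and private disclosure about product quality. \textit{Journal of Law and Economics} 24.

\item Heifetz, A., M. Meier, and B. C. Schipper (2013). Dynamic unawareness and rationalizable behavior. \textit{Games and Economic Behavior} 81.

\item Heifetz, A., M. Meier, and B. C. Schipper (2021). Prudent rationalizability in generalized extensive-form games with unawareness. \textit{B.E. Journal of Theoretical Economics} 21.

\item Karni, E. and M.-L. Vier{\o} (2013). ``Reverse Bayesianism'': A choice-based theory of growing awareness. \textit{American Economic Review} 103.

\item Lei, H. and X. Zhao (2021). Delegation and information disclosure with unforeseen contingencies. \textit{B.E. Journal of Theoretical Economics} 21.

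\item Milgrom, P. R. (1981). Good news and bad news: Representation theorems and applications. \textit{Bell Journal of Economics} 12.

\item Pram, K. (2021). Disclosure, welfare and adverse selection. \textit{Journal of Economic Theory} 197.

\item Wilson, R. (1993). \textit{Nonlinear Pricing}. Oxford University Press.

\end{list}

\end{document}
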